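# Exactly lopsided diffraction with optimal efficiency in a loop-tripod electromagnetically induced grating

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that cold $^{87}$Rb atoms in a four-level loop-tripod configuration form a gain-free grating whose diffraction is exactly lopsided. Only one driving field is modulated, and it has two Fourier components. For an explicit microwave amplitude and loop phase, every order on one side vanishes at any optical depth, thickness and angle of incidence, with ground-state dephasing included. At a balanced working point, parameter errors of size $\epsilon$ send only $O(\epsilon^4)$ of the power to the wrong side. We derive the largest first-order efficiency that an exactly lopsided grating of ground-state atoms can have at a given optical depth. It never exceeds $4/e^2$, and the scheme attains it up to a dephasing factor. Between two mirrors, the same medium approaches unit efficiency in a single order. With a shaped driving field it produces any finite one-sided pattern of peak amplitude below one, including Dammann patterns whose efficiency tends to unity.

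## I. Introduction

Optical media with out-of-phase modulations of dispersion and absorption can scatter differently to the left and to the right. Parity-time ($\mathcal{PT}$) symmetric and antisymmetric ($\mathcal{APT}$) structures are the best-known examples, and both can be induced in driven atoms [1,2]. The extreme case is a medium with spatial harmonics of one sign only. Its lopsided diffraction was studied for matter waves by Keller *et al.* [3] and by Berry [4]. In optics the same property is expressed by the spatial Kramers-Kronig (KK) relations [5–7].

Electromagnetically induced gratings (EIGs) [8] make such effects tunable. Asymmetric EIGs have mostly been built from two spatial modulations [9–14]. Huo, Hua, Tian and Liu [15] replaced one of them by the phase of a closed loop of transitions. They reported unit contrast in the first three orders, a single-order efficiency of 0.597, and a pattern with two equal orders. Later variants use incoherent pumping [16] or Rydberg blockade [17]. A first-order efficiency of 0.63 has been computed for a Rydberg EIG [12]. Blazed EIGs [18] and few-order metagratings [19] can approach unit efficiency at their design point.

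However, small intensities in a few orders do not make a grating one-sided. The argument for perfect contrast in Ref. [15] uses a truncated expansion, and we show below that a single smooth real modulation cannot empty all orders on one side. To our knowledge, no EIG driven by a few plane waves has been proved to be exactly one-sided with dephasing included. The efficiency that such a grating can reach has also not been determined.

In this paper we give such an EIG and solve it in closed form. We prove an efficiency bound for each optical depth and show that the scheme attains it as the dephasing tends to zero. We then pass this bound with a low-finesse cavity, without adding gain or losing exact one-sidedness. The level scheme has been studied with uniform fields [20], and the superposition of a uniform and a Raman coupling comes from work on Zeeman lattices [21]. The new element is an exact cancellation in the susceptibility of this system.

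Section II sets out the model. Section III presents the exact KK relation, the efficiency bound, and single-order and Dammann diffraction. Section IV concludes, and the appendices contain the proofs.

## II. Model and Equations

Consider atoms at rest with ground states $|g\rangle,|m\rangle,|b\rangle$ and an excited state $|e\rangle$, prepared in $|g\rangle$. A weak probe with half Rabi frequency $\Omega_p$ drives $|g\rangle\leftrightarrow|e\rangle$. Uniform fields $\Omega_c$ and $\Omega_d$ drive $|m\rangle\leftrightarrow|e\rangle$ and $|b\rangle\leftrightarrow|e\rangle$. A field $W$ at their difference frequency drives $|m\rangle\leftrightarrow|b\rangle$ and closes the loop. Unlike in Ref. [15], the probe is not part of the loop. In the rotating-wave approximation,

$$
\mathcal H/\hbar=-\Delta\sigma_{ee}-\delta_m\sigma_{mm}-\delta_b\sigma_{bb}-\left[\Omega_p\sigma_{eg}+\Omega_c\sigma_{em}+\Omega_d\sigma_{eb}+W\sigma_{mb}+\text{H.c.}\right].\tag{1}
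$$

Here $\Delta$ is the probe detuning and $\delta_{m,b}$ are two-photon detunings. We choose the phases of $|m\rangle$ and $|b\rangle$ so that $\Omega_c,\Omega_d>0$.

The only modulated field is

$$
W(x)=W_0+W_1w,\qquad w=e^{iKx},\qquad K=2\pi/a.\tag{2}
$$

A microwave supplies $W_0=J_0e^{i\Phi}$, where $\Phi$ is the loop phase. A far-detuned Raman pair crossing at a small angle supplies the running wave, of amplitude $J_1=|W_1|>0$. The phase of $W_1$ only fixes the origin of $x$.

Let $\gamma,\gamma_m,\gamma_b>0$ be the decay rates of $\varrho_{eg},\varrho_{mg},\varrho_{bg}$. Put $D=\gamma-i\Delta$ and $d_j=\gamma_j-i\delta_j$. To first order in the probe and to all orders in the other fields,

$$
\begin{aligned}
\partial_t\varrho_{eg}&=-D\varrho_{eg}+i\Omega_p+i\Omega_c\varrho_{mg}+i\Omega_d\varrho_{bg},\\
\partial_t\varrho_{mg}&=-d_m\varrho_{mg}+i\Omega_c\varrho_{eg}+iW\varrho_{bg},\\
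\partial_t\varrho_{bg}&=-d_b\varrho_{bg}+i\Omega_d\varrho_{eg}+iW^*\varrho_{mg}.
\end{aligned}\tag{3}
$$

Eliminating $\varrho_{mg}$ and $\varrho_{bg}$ in the steady state gives $\varrho_{eg}=i\Omega_p/(D+\Sigma)$, with

$$
\Sigma=i\Omega_c\Omega_d\,\frac{W+W^*-p-q}{|W|^2-pq},\qquad p=id_b\frac{\Omega_c}{\Omega_d},\qquad q=id_m\frac{\Omega_d}{\Omega_c}.\tag{4}
$$

The susceptibility is $\chi=i\chi_0\gamma/(D+\Sigma)$, where $\chi_0=\mathcal N\wp_{ge}^2/\varepsilon_0\hbar\gamma$, $\mathcal N$ is the density and $\wp_{ge}$ is the dipole moment. For probe wave number $k=2\pi/\lambda$, a thin layer of length $L$ has the transmission function

$$
T=e^{ikL\chi/2}=e^{-h},\qquad h=\frac{s\gamma}{D+\Sigma},\tag{5}
$$

where $2s=k\chi_0L$ is the resonant optical depth. Since $\mathrm{Re}\,\Sigma\ge0$ (Appendix A),

$$
|h-s/2|\le s/2.\tag{6}
$$

Write $T=\sum_nt_nw^n$ and $h=\sum_nh_nw^n$. The order at $\sin\theta_n=n\lambda/a$ has efficiency $I_n=|t_n|^2$ and contrast $\eta_n=|I_n-I_{-n}|/(I_n+I_{-n})$. We call a nonuniform grating *exactly lopsided* if $I_n=0$ for every $n<0$.

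## III. Results and Discussion

Suitable $^{87}$Rb levels are $|g\rangle=|F{=}2,m_F{=}{-2}\rangle$, $|m\rangle=|2,0\rangle$ and $|b\rangle=|1,0\rangle$ in $5S_{1/2}$, with $|e\rangle=|2,-1\rangle$ in $5P_{1/2}$. The probe is $\sigma^+$ polarized and the other optical fields are $\sigma^-$ polarized. We neglect the remaining levels, atomic motion and saturation by the probe. Our numerical values are evaluations of the closed formulas.

### A. Exact Kramers-Kronig relation from a single modulated field

*A single real modulation is not enough.* Suppose that $T(x)=F[f(x)]$ on the cell $|x|\le a/2$, where $f$ is real and both $F$ and $f$ are continuously differentiable. The gratings of Refs. [12,15] have this form. Appendix B shows that

$$
\begin{aligned}
f(a/2)=f(-a/2)\;&\Rightarrow\;\textstyle\sum_n nI_n=0,\\
T(a/2)\neq T(-a/2)\;&\Rightarrow\;\textstyle\lim_{n\to\infty}\eta_n=0.
\end{aligned}\tag{7}
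$$

Either conclusion excludes exact lopsidedness, with or without gain. The only exception is a cell at whose edge $f$ jumps while $T$ does not, as in an ideal blazed grating. The field in Eq. (2) avoids this obstruction because it traces a circle in the complex plane.

*Exact lopsidedness* follows from one complex matching condition. Take any $\Omega_c,\Omega_d,J_1$, detunings and decay rates. Both $p$ and $q$ have positive imaginary parts, so we can define $\alpha\in(0,\pi)$ and $r\in(0,1)$ by

$$
p-q^*=J_1\,(r^{-1}-r)\,e^{i\alpha}.\tag{8}
$$

Set the microwave amplitude and loop phase to

$$
J_0e^{i\Phi}=p+rJ_1e^{i\alpha}.\tag{9}
$$

The numerator and denominator of Eq. (4) then share a factor that contains all the negative harmonics (Appendix A). After it cancels, and for a suitable origin of $x$,

$$
\Sigma=i\kappa\,\frac{1+\zeta}{e^{i\Phi}+e^{-i\Phi}\zeta},\qquad \zeta=re^{iKx},\qquad \kappa=\frac{\Omega_c\Omega_d}{J_0}.\tag{10}
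$$

This function is holomorphic, with positive real part, for $|\zeta|<1$. Hence $\chi$ and $T$ are power series in $e^{iKx}$, which is the periodic form of the spatial KK relations. It follows that

$$
I_n=0\qquad\text{for every }n<0.\tag{11}
$$

No expansion in optical depth, modulation depth or dephasing has been made. The thin-layer approximation is also unnecessary. In the full Helmholtz equation, all negative orders vanish in both reflection and transmission, for every thickness and angle of incidence (Appendix B).

The condition is simplest at the *balanced point* $\delta_m=\delta_b=0$, $\Omega_c^2/\Omega_d^2=\gamma_m/\gamma_b$. There $p=q=i\gamma_s$ with $\gamma_s=\sqrt{\gamma_m\gamma_b}$, and Eqs. (8) and (9) become

$$
\Phi=\frac\pi2,\qquad J_0=\sqrt{J_1^2+\gamma_s^2},\qquad r^2=\frac{J_0-\gamma_s}{J_0+\gamma_s}.\tag{12}
$$

Equations (5) and (10) then give

$$
h=\frac{s\gamma\,(1-\zeta)}{\kappa+D+(\kappa-D)\zeta}.\tag{13}
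$$

*Switching* is controlled by the loop phase. Equation (4) is unchanged by $W\to W^*$, so $\Phi\to-\Phi$ mirrors the pattern, and $\Phi=0,\pi$ give symmetric diffraction.

Both symmetry classes considered in Ref. [15] occur within Eq. (13). For $D\ne\kappa$ it can be written as

$$
h-h_0=\frac{2s\gamma\kappa}{D^2-\kappa^2}\,\frac{\xi}{1+\xi},\qquad \xi=\frac{\kappa-D}{\kappa+D}\,\zeta.\tag{14}
$$

Measure $x$ from a point where $\xi$ is real. For $\Delta=0$ the prefactor is real and $\chi$ is $\mathcal{APT}$ symmetric. For $\Delta^2+\kappa^2=\gamma^2$ it is imaginary, and $\chi$ is a $\mathcal{PT}$-symmetric modulation on a uniform lossy background. Equation (11) holds whether or not either symmetry is present.

*Robustness* takes two forms. First, Eq. (9) does not involve $\Delta$, $\gamma$, $\mathcal N$, $L$ or the common scale of $\Omega_c$ and $\Omega_d$. These can be varied freely. Second, let all the parameters deviate from the balanced point (12) by $O(\epsilon)$, including the loop phase, the field amplitudes and the probe frequency. Then

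$$
\sum_{n<0}I_n=O(\epsilon^4),\tag{15}
$$

with a constant that depends on the working point (Appendix A). For comparison, the usual profile $h\propto1+\cos Kx+i(1+\epsilon)\sin Kx$ has $h_{-1}\propto\epsilon$ and leaks at order $\epsilon^2$.

### B. Lopsided diffraction with optimal efficiency

Equation (6) is not special to our level scheme. It holds whenever the atoms stay in $|g\rangle$ and only the probe couples $|g\rangle$ to $|e\rangle$, however many other levels and fields dress $|e\rangle$. It also covers modulated densities if $2s$ is the peak optical depth. Appendix C proves that every continuous, exactly lopsided thin grating in this class satisfies

$$
I_1\le4\tau^2(1-\tau/s)^2e^{-2\tau},\qquad\tau=\mathrm{Re}\,h_0.\tag{16}
$$

The right side is largest at $\tau=1+s/2-\sqrt{1+s^2/4}$, so

$$
I_1\le I_{\max}(s)=\frac{4\left(\sqrt{s^2+4}-2\right)^2}{s^2}\,e^{\sqrt{s^2+4}-s-2}.\tag{17}
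$$

As $s\to\infty$, this increases to $4/e^2\simeq0.541$. The limiting value bounds every continuous, exactly lopsided thin grating without gain. The values 0.597 and 0.63 in Refs. [15,12] therefore cannot belong to a grating with all of these properties.

The constant $4/e^2$ is known in other settings. It is the square of the classical bound on the first coefficient of a zero-free holomorphic function bounded by one [22], and it limits forward retrieval in photon-echo memories [23]. The same bound for all higher orders is the Krzyż conjecture, for which a proof has recently been announced [24]. We do not use that result.

*The loop-tripod grating attains the bound.* Set $\Delta=0$ in Eq. (13). Then

$$
h=\tau\,\frac{1-\zeta}{1+\beta\zeta},\qquad\tau=\frac{s\gamma}{\kappa+\gamma},\qquad\beta=1-\frac{2\tau}{s}.\tag{18}
$$

Expanding $T=e^{-\tau}\exp[\tau(1+\beta)\zeta/(1+\beta\zeta)]$ gives every order $n\ge1$:

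$$
t_n=e^{-\tau}r^n\sum_{j=1}^{n}\binom{n-1}{j-1}\frac{[\tau(1+\beta)]^j(-\beta)^{n-j}}{j!}.\tag{19}
$$

In particular, $I_1$ equals $r^2$ times the right side of Eq. (16). The coupling strength tunes $\tau$ through the whole interval $(0,s)$, so

$$
\max_\kappa I_1=r^2I_{\max}(s).\tag{20}
$$

Since $r\to1$ as $\gamma_s/J_0\to0$, Eq. (17) is sharp at every optical depth. Additional levels or more elaborate beam shapes can gain at most the factor $r^{-2}$. By contrast, the passive sinusoidal grating $h=h_0+h_1w$ of Refs. [3,4] requires $|h_1|\le\tau$. It reaches only $1/e^2$, a quarter of the limit approached here.

The *total* deflected power has no such ceiling. Let $s\to\infty$ and $r\to1$ at fixed $\tau$. Then $h\to-i\tau\tan(Kx/2)$, so $|T|\to1$ almost everywhere. Dominated convergence and Parseval's identity give $\sum_{n\ge1}I_n\to1-e^{-2\tau}$, which can be made arbitrarily close to one.

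### C. Single-order and Dammann diffractions

Because $t_0=e^{-h_0}\ne0$, the bare grating always transmits a zeroth order. Interference can remove it. We adapt the impedance matching used in echo memories [25] and place the layer against a perfect mirror, behind a lossless input mirror of amplitude reflectivity $\mu$. The driving fields bypass the mirrors.

We take the empty cavity to be resonant for all relevant orders. At mirror spacing $\ell$, the paraxial round-trip phase of order $n$ differs from that of order zero by $2\pi n^2\lambda\ell/a^2$. A short cavity or the self-imaging spacing $\ell=a^2/\lambda$ therefore suffices. Summing the round trips gives the reflection function

$$
R=-\mu+\frac{(1-\mu^2)T^2}{1-\mu T^2}=\frac{T^2-\mu}{1-\mu T^2}=\sum_nR_nw^n.\tag{21}
$$

For $|w|\le1$ we have $|T|<1$, so $R$ is holomorphic there and $|R|<1$. All negative orders still vanish.

*Single-order diffraction* needs no change to the field in Eq. (2). Choose $\kappa$ so that $e^{-2\tau}=\mu$. Then $R_0=0$ and $R_1=-2h_1\mu/(1-\mu^2)$, which gives

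$$
|R_1|^2=r^2\left(1-\frac{\tau}{s}\right)^2\left(\frac{2\tau}{\sinh2\tau}\right)^2.\tag{22}
$$

This tends to $r^2$ as $\mu\to1$, at any fixed optical depth. All other orders together carry at most $1-|R_1|^2$. At Bragg incidence, Eqs. (20) and (22) hold paraxially for any thickness and any resonant spacing (Appendix C). Table I shows that a 50% mirror already gives an efficiency of 0.92.

**Table I.** First-order efficiency for optical depth $2s=20$, $\gamma/2\pi=3$ MHz, $\gamma_m/2\pi=\gamma_b/2\pi=1$ kHz and $J_1/2\pi=0.5$ MHz, so that $r^2=0.996$. All negative orders vanish in each case.

| Input mirror $\mu^2$ | $\tau$ | $\Omega_{c,d}/2\pi$ (MHz) | Efficiency |
|---|---|---|---|
| no cavity | 0.901 | 3.9 | 0.442 |
| 0.5 | 0.173 | 9.2 | 0.924 |
| 0.8 | 0.056 | 16.4 | 0.981 |

*Arbitrary one-sided patterns* become available if the profile of $W(x)$ is shaped. Prescribe complex amplitudes $c_0,\dots,c_N$ such that

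$$
S(w)=\sum_{n=0}^Nc_nw^n,\qquad\max_{|w|=1}|S|<1.\tag{23}
$$

For any optical depth, Appendix D constructs $\mu$, uniform couplings and a real-analytic periodic $W(x)$ for which $R=S$ exactly. Passivity requires $|R|\le1$, so only the boundary case of Eq. (23) is left out. The medium itself satisfies the KK relations. Its negative orders therefore remain empty if the density, thickness, mirror reflectivity or angle of incidence departs from the design value. The choice $S=c_1w$ gives exactly one outgoing order, with any efficiency below one.

*Dammann diffraction* [26] is another special case. Kahane [27] proved that there are polynomials $P_N=\sum_{n=1}^Nu_nw^n$ with $|u_n|=1$ and $\|P_N\|/\sqrt N\to1$, where $\|\cdot\|$ is the maximum modulus on the unit circle. For $N\ge2$, take $S=(1-1/N)P_N/\|P_N\|$. Orders $1,\dots,N$ then have equal intensity, all others vanish, and

$$
\sum_{n=1}^N|R_n|^2=\left(1-\frac1N\right)^2\frac{N}{\|P_N\|^2}\to1\qquad(N\to\infty).\tag{24}
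$$

## IV. Conclusions

One modulated field and a loop phase are enough to make an EIG exactly lopsided, provided that the modulation is complex. The loop-tripod scheme achieves this without gain, in the presence of dephasing, and for all orders and thicknesses. Its first-order efficiency is optimal at each optical depth, up to the factor $r^2$. A cavity raises the efficiency toward unity and, with a shaped drive, gives exact single-order and $N$-order Dammann patterns.

These results hold for the linear response of the four-level model at the design frequency. Near the balanced point, detuning errors cause leakage only at fourth order. The effects of atomic motion, additional hyperfine levels and probe saturation remain to be quantified.

## Appendix A: Susceptibility

*Passivity.* Equation (3) gives $\Sigma=v^\dagger M^{-1}v$, where

$$
v=\begin{pmatrix}\Omega_c\\ \Omega_d\end{pmatrix},\qquad M=\begin{pmatrix}d_m&-iW\\-iW^*&d_b\end{pmatrix}.
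$$

The Hermitian part of $M$ is $\mathrm{diag}(\gamma_m,\gamma_b)$, so $M$ is invertible. With $y=M^{-1}v$ we obtain $\mathrm{Re}\,\Sigma=\gamma_m|y_1|^2+\gamma_b|y_2|^2\ge0$. Thus $\mathrm{Re}(1/h)\ge1/s$, which is Eq. (6). The argument is the same for any number of auxiliary levels.

*Cancellation.* Define

$$
X=W_0+W_1w-p,\qquad Y=W_0^*+W_1^*/w-q,\qquad B=XY+pY+qX.\tag{A1}
$$

On $|w|=1$ we have $B=|W|^2-pq$ and $\Sigma=i\Omega_c\Omega_d(X+Y)/B$. Choose the origin so that $W_1=J_1e^{i\alpha}$. Equations (8) and (9) give $W_0-p=rJ_1e^{i\alpha}$ and $W_0^*-q=r^{-1}J_1e^{-i\alpha}$. Therefore

$$
X=J_1e^{i\alpha}(w+r),\qquad Y=J_1e^{-i\alpha}\,\frac{w+r}{rw}.\tag{A2}
$$

Put $\zeta=re^{2i\alpha}w$. Then $X=\zeta Y$ and $W_1w=(W_0^*-q)\zeta$, so

$$
X+Y=Y(1+\zeta),\qquad B=Y(W_0+W_1w+q\zeta)=Y(W_0+W_0^*\zeta).\tag{A3}
$$

Cancelling $Y$ and shifting the origin to remove $e^{2i\alpha}$ yields Eq. (10). Equation (9) implies $\sin\Phi>0$, and

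$$
\frac\kappa\Sigma=-i\cos\Phi+\sin\Phi\,\frac{1-\zeta}{1+\zeta}\tag{A4}
$$

has positive real part for $|\zeta|<1$. Hence $D+\Sigma\neq0$ there. It follows that $h$ and $T$ are nonconstant and holomorphic for $|w|<1/r$, which proves Eq. (11).

*Parameter errors.* For arbitrary parameters,

$$
h=s\gamma B/Z,\qquad Z=DB+i\Omega_c\Omega_d(X+Y),\tag{A5}
$$

where $wB$ and $wZ$ are polynomials in $w$. At the matched point, $wZ=wY\,(W_0+W_0^*\zeta)(D+\Sigma)$. Its only zero in the closed unit disk is the simple zero $w=-r$. By Rouché's theorem and the implicit function theorem, a small perturbation leaves exactly one zero there, at $w_*=-r+O(\epsilon)$.

Both $X(w_*)$ and $Y(w_*)$ are $O(\epsilon)$ by Eq. (A2). Near the balanced point, $q-p=O(\epsilon)$ as well. At $w_*$ we thus have

$$
B=p(X+Y)+XY+(q-p)X=p(X+Y)+O(\epsilon^2).
$$

The equation $Z(w_*)=0$ gives $X+Y=iDB/\Omega_c\Omega_d$, so

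$$
\left(1-\frac{ipD}{\Omega_c\Omega_d}\right)B(w_*)=O(\epsilon^2).\tag{A6}
$$

The bracket tends to $1+\gamma_sD/\Omega_c\Omega_d\ne0$. The residue $c$ of $h$ at $w_*$ is therefore $O(\epsilon^2)$. The function $\tilde h=h-c/(w-w_*)$ is holomorphic on the closed disk, and $T=e^{-\tilde h}+O(\epsilon^2)$ uniformly on the circle. Since $e^{-\tilde h}$ has no negative harmonics, Parseval's identity gives Eq. (15).

## Appendix B: One-sided diffraction

*Real modulations.* If $f(a/2)=f(-a/2)$, then $T$ is continuous, periodic and piecewise continuously differentiable. Parseval's identity gives

$$
\sum_nnI_n=\frac1{2\pi i}\int_{-a/2}^{a/2}T^*T'\,dx=\frac1{2\pi i}\int_{f(-a/2)}^{f(a/2)}F^*F'\,df=0.\tag{B1}
$$

If one side is empty, the other must then be empty too. In the second case of Eq. (7), integration by parts and the Riemann-Lebesgue lemma give

$$
|t_{\pm n}|=\frac{|T(a/2)-T(-a/2)|}{2\pi n}+o(1/n),\tag{B2}
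$$

so $\eta_n\to0$.

*Thick gratings.* That one-sided media scatter to one side is well known [4–6]. We give a proof for the present setting that needs no Born series. Consider $[\nabla^2+k^2(1+\chi)]E=0$, with $\chi=0$ outside $0\le z\le L$. Inside the slab, $\chi$ has no negative harmonics and $\mathrm{Im}\,\chi>0$. Write $E=\sum_nE_n(z)e^{i(k_x+nK)x}$, with an incoming wave only in order zero.

Let $P_-$ project onto $n<0$ and put $E^-=P_-E$. Multiplication by $\chi$ never lowers $n$, so

$$
(\nabla^2+k^2)E^-+k^2P_-(\chi E^-)=0.\tag{B3}
$$

For $n<0$, the outgoing conditions are $E_n'(L)=ik_nE_n(L)$ and $E_n'(0)=-ik_nE_n(0)$. Here $k_n=[k^2-(k_x+nK)^2]^{1/2}$ has nonnegative real and imaginary parts. Multiply Eq. (B3) by $E^{-*}$, integrate over one cell of the slab, and take the imaginary part:

$$
\sum_{n<0}\mathrm{Re}\,k_n\left(|E_n(0)|^2+|E_n(L)|^2\right)+\frac{k^2}{a}\iint\mathrm{Im}\,\chi\,|E^-|^2\,dx\,dz=0.\tag{B4}
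$$

Every term is nonnegative, so $E^-=0$ in the slab. Outside it, each $E_n$ with $n<0$ solves a homogeneous ordinary differential equation with zero initial data and also vanishes. Lossless mirrors that are uniform in $x$ add no imaginary term, so the proof extends to the cavity.

## Appendix C: Efficiency bound

Let $h$ be continuous and periodic, and suppose that $t_n=0$ for all $n<0$. The Poisson integral extends $T$ to a function holomorphic in the unit disk and continuous up to its boundary. On the circle, $T=e^{-h}$ has winding number zero. By the argument principle, $T$ has no zeros inside. It therefore has a holomorphic logarithm, which differs from $-h$ on the circle by a constant. Thus $h$ extends holomorphically to the disk, and

$$
t_0=e^{-h_0},\qquad t_1=-h_1e^{-h_0}.\tag{C1}
$$

By Eq. (6) and the maximum principle, $G=2h/s-1$ satisfies $|G|\le1$ in the disk. The Schwarz-Pick inequality $|G'(0)|\le1-|G(0)|^2$ gives

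$$
|h_1|\le2\left(\mathrm{Re}\,h_0-|h_0|^2/s\right)\le2\tau(1-\tau/s).\tag{C2}
$$

This proves Eq. (16). Its right side is maximal on $[0,s]$ where $\tau^2-(s+2)\tau+s=0$. At that point $\tau(1-\tau/s)=(\sqrt{s^2+4}-2)/s$, which gives Eq. (17).

If we assume only $\mathrm{Re}\,h\ge0$, then $h_1=(2/a)\int\mathrm{Re}\,h\;e^{-iKx}dx$ over one cell gives $|h_1|\le2\tau$. Hence $I_1\le4\tau^2e^{-2\tau}\le4/e^2$.

In a thick one-sided medium, the paraxial amplitudes of orders 0 and 1 obey a closed system:

$$
\psi_0'=-(i\vartheta_0+h_0/L)\psi_0,\qquad\psi_1'=-(i\vartheta_1+h_0/L)\psi_1-(h_1/L)\psi_0,\tag{C3}
$$

where $\vartheta_n=(k_x+nK)^2/2k$. For $\psi_0(0)=1$ and $\psi_1(0)=0$,

$$
|\psi_1(L)|=|h_1|e^{-\tau}\left|\frac1L\int_0^Le^{i(\vartheta_1-\vartheta_0)z}dz\right|,\tag{C4}
$$

so Eq. (16) still holds. At Bragg incidence, $k_x=-K/2$, we have $\vartheta_0=\vartheta_1$. Free propagation then multiplies both orders by the same phase, and the thin-layer formulas for $|t_0|,|t_1|,|R_0|,|R_1|$ apply unchanged.

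## Appendix D: Pattern synthesis

Let $S$ satisfy Eq. (23). Then $C=(1-S)/(1+S)$ is holomorphic, with positive real part, on the closed disk. For $\nu=(1-\mu)/(1+\mu)$ small enough that $\nu\|C\|<1$, define

$$
h=\operatorname{artanh}(\nu C).\tag{D1}
$$

This function is holomorphic in the disk, so it satisfies the KK relations. Equation (21) gives

$$
\frac{1-R}{1+R}=\frac1\nu\,\frac{1-T^2}{1+T^2}=\frac{\tanh h}{\nu}=C,
$$

and hence $R=S$.

It remains to produce this $h$ with the atoms. We solve for the driving field point by point, in the spirit of Ref. [1]. As $\nu\to0$, $\nu/h\to1/C$ uniformly, and $\mathrm{Re}(1/C)$ has a positive minimum. For small $\nu$, the function $\Sigma=\gamma(s/h-1)$ required by Eq. (5) at $\Delta=0$ therefore has positive real part. With $p=q=i\gamma_s$, Eq. (4) reads

$$
\Sigma=2\Omega_c\Omega_d\,\frac{\gamma_s+i\,\mathrm{Re}\,W}{\gamma_s^2+|W|^2}.\tag{D2}
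$$

Direct substitution shows that it is solved by

$$
W=\gamma_s\frac{\mathrm{Im}\,\Sigma}{\mathrm{Re}\,\Sigma}+i\left[\frac{2\Omega_c\Omega_d\gamma_s}{\mathrm{Re}\,\Sigma}-\frac{\gamma_s^2|\Sigma|^2}{(\mathrm{Re}\,\Sigma)^2}\right]^{1/2}.\tag{D3}
$$

Choose $2\Omega_c\Omega_d>\gamma_s\max_x(|\Sigma|^2/\mathrm{Re}\,\Sigma)$. The bracket is then strictly positive, so $W(x)$ is periodic and real-analytic. This completes the construction.
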